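\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[P-points determined by their Tukey types]{A class of p-points which are determined by their Tukey types}
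\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the problem of finding the isomorphism classes inside a Tukey type, we introduce the class of averaging p-points. We prove that every ultrafilter Tukey reducible to an averaging p-point is Rudin--Keisler reducible to it, and is again an averaging p-point. Hence the Tukey type of such an ultrafilter is exactly its isomorphism class. There are $2^{\cc}$ averaging p-points if $\covM=\cc$, and in particular under CH or MA. This settles a problem of Dobrinen and Todorcevic. We then describe the Tukey types below an averaging p-point. None of them is minimal, and every nontrivial interval among them contains all partial orders of size $\aleph_1$. We also show that if $\covM=\cc$, then the Tukey types of ultrafilters form neither an upper nor a lower semilattice.
\end{abstract}

\maketitle

\section{Overview}

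Rudin--Keisler reducibility between ultrafilters implies Tukey reducibility, so each Tukey type is a union of isomorphism classes. How far the two reducibilities differ is, together with Isbell's problem, the question around which the Tukey theory of ultrafilters has developed (see \cite{Dsurvey}).

The exact answers obtained so far come from canonical Ramsey theory. Todorcevic \cite{RT} found all isomorphism classes in the Tukey type of a Ramsey ultrafilter. Dobrinen and Todorcevic \cite{DT1,DT2} did the same for the ultrafilters $\U_\alpha$, $\alpha<\om_1$, of Laflamme \cite{Laf}, and further classifications appear in \cite{Dhigh,DMT,Oz}. In all these cases the Tukey type of $\U$ contains the Fubini powers of $\U$, and so contains infinitely many isomorphism classes. In \cite[Section 2]{DT2}, Dobrinen and Todorcevic record as open the problem of whether the Tukey type of a p-point can consist of a single isomorphism class.

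We show that it can. In fact the two reducibilities can agree on a whole initial segment of the Tukey order, and this segment can have the largest possible size.

\begin{thmMT}
There is a class of ultrafilters, the averaging p-points, with the following properties.
\begin{enumerate}
\item If $\U$ is an averaging p-point and $\V$ is any nonprincipal ultrafilter on a countable set, then
\[
\V\le_T\U\iff\V\le_{RK}\U,\qquad\qquad \V\equiv_T\U\iff\V\cong\U .
\]
Moreover, if $\V\le_T\U$, then $\V$ is an averaging p-point.
\item If $\covM=\cc$, then every filter on $\om$ which contains the cofinite sets and has a base of size less than $\cc$ extends to $2^{\cc}$ averaging p-points.
\end{enumerate}
\end{thmMT}

Part (1) is a theorem of ZFC and is proved as Theorem \ref{thm.main}. Part (2) is contained in Theorem \ref{thm.exist}. An averaging p-point is also added by the $\sigma$-closed forcing of divergent series (Theorem \ref{thm.forcing}). Some hypothesis is needed for existence. Cancino-Manr\'iquez and Zapletal \cite{CZ} showed that consistently all nonprincipal ultrafilters on $\om$ are Tukey equivalent. Nor does the existence of p-points suffice, since in a model of Shelah \cite[XVIII.4]{Sh} there are p-points and all of them are Ramsey.

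The Main Theorem reduces questions about cofinal maps below these p-points to questions about functions on $\om$. We give three applications. Theorem \ref{thm.structure} identifies the Tukey types below an averaging p-point $\U$ with the partitions of $\om$, taken modulo $\U$. Theorem \ref{thm.dense} shows that this order is dense and has no minimal element, and that each of its nontrivial intervals contains every partial order of size $\aleph_1$. This should be compared with the chains of type $(\alpha+1)^*$ found in \cite{DT2}. Theorem \ref{thm.nojoin} produces two p-points with no least upper bound among the Tukey types of ultrafilters.

The method differs from that of the earlier classifications, in that no Ramsey theorem is used. Suppose that $\varphi$ is a monotone cofinal map from $\U$ into an ultrafilter $\V$. Then for every set $X$ there is an $A\in\U$ such that $\varphi(A)$ is contained in $X$ or disjoint from $X$. This is a partition property of $\U$. An averaging ultrafilter has such a property only when, for random $X$, a homogeneous set can be chosen so as to contain each point of some fixed member of $\U$ with probability at least a constant $c>0$. We apply the linearity test of Blum, Luby and Rubinfeld \cite{BLR} to these probabilities, viewed as functions of $X$. Their large Fourier coefficients then yield a function $f$ with $f(\U)=\V$.

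The Fourier analysis of the linearity test is due to Bellare, Coppersmith, H{\aa}stad, Kiwi and Sudan \cite{BCHKS}. Reading a coordinate off a large Fourier coefficient is H{\aa}stad's way of decoding the long code \cite{Has}. The closest arguments in set theory are the lifting theorems of Farah \cite{Far} and Kanovei and Reeken \cite{KR}, in which an approximate Boolean homomorphism is shown to be close to one induced by a function. A cofinal map does not come with a homomorphism, even an approximate one. The random choice of homogeneous sets, which we obtain from the minimax theorem, takes its place.

\section{Background, Definitions and Earlier Results}

All ultrafilters are on countable base sets and, unless we say otherwise, are nonprincipal. For directed sets $D$ and $E$, we write $D\le_T E$ if some map from $E$ to $D$ sends cofinal sets to cofinal sets. A monotone map with cofinal range is such a map. An ultrafilter is directed by $\supseteq$, and $\om^\om$ is directed by everywhere domination. The \emph{Tukey type} of $\U$ is the collection of all ultrafilters $\V$ with $\V\equiv_T\U$. The \emph{initial Tukey structure} below $\U$ is the partial order of Tukey types of the ultrafilters $\V\le_T\U$.

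For a function $f$ on the base set of $\U$, let $f(\U)=\{Y:f^{-1}(Y)\in\U\}$. This is an ultrafilter, and it is principal exactly when $f$ is constant on a member of $\U$. We write $\V\le_{RK}\U$ if $\V=f(\U)$ for some $f$; this implies $\V\le_T\U$. Two ultrafilters are isomorphic if and only if each is Rudin--Keisler reducible to the other. For a bounded real function $p$ on the base set, $\lim_\U p$ denotes its limit along $\U$.

An ultrafilter $\U$ is a \emph{p-point} if every decreasing sequence of members of $\U$ has a pseudo-intersection in $\U$. Equivalently, every function on the base set is constant or finite-to-one on some member of $\U$. Replacing ``finite-to-one'' by ``one-to-one'' defines the \emph{Ramsey} ultrafilters. A nonprincipal image of a p-point is a p-point. The Fubini square
\[
\U\cdot\U=\{A\sse\om\times\om:\{m:\{n:(m,n)\in A\}\in\U\}\in\U\}
\]
is never a p-point. We give $\Pw(S)$ the compact topology of $2^S$.

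Only two results from Tukey theory will be used in the proofs.

\begin{thm}[Dobrinen--Todorcevic {\cite[Theorem 20]{DT0}}]\label{thm.cont}
Let $\U$ be a p-point on $\om$ and let $\V\le_T\U$ be an ultrafilter on $\om$. There is a continuous monotone map $\varphi:\Pw(\om)\to\Pw(\om)$ such that $\{\varphi(A):A\in\U\}$ is a cofinal subset of $\V$.
\end{thm}

\begin{thm}[Dobrinen--Todorcevic {\cite[Theorem 35, Corollary 37]{DT0}}]\label{thm.idem}
A p-point $\U$ satisfies $\U\cdot\U\equiv_T\U$ if and only if $\om^\om\le_T\U$. These conditions hold for every rapid p-point, and in particular for every Ramsey ultrafilter.
\end{thm}

The earlier classifications have the following form.

\begin{thm}[Todorcevic \cite{RT}; Dobrinen--Todorcevic \cite{DT1,DT2}]
Let $\U$ be a Ramsey ultrafilter or one of the ultrafilters $\U_\alpha$. There is a countable set of rapid p-points such that each $\V\le_T\U$ is isomorphic to a countably iterated Fubini product of members of this set.
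\end{thm}

By Theorem \ref{thm.idem}, a p-point which is determined by its Tukey type cannot be Tukey above $\om^\om$. P-points which are not above $\om^\om$ were constructed in \cite{DT0}, and this property is studied further in \cite{Ben,BDO}. It keeps the Fubini square out of the Tukey type, whereas our problem requires that every other ultrafilter be kept out as well.

Two other lines of work are relevant. Raghavan and Todorcevic \cite{RT} gave conditions on the \emph{smaller} ultrafilter under which a Tukey reduction yields a Rudin--Keisler reduction. For instance, this is so for a Ramsey ultrafilter below a p-point. Raghavan and Shelah \cite{RS} assumed MA($\sigma$-centered) and embedded $\Pw(\om)/\mathrm{fin}$ into the p-points under both orders at once. Their theorem concerns the reductions among the p-points in the range of the embedding. In the Main Theorem the smaller ultrafilter is arbitrary.

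The hypothesis $\covM=\cc$ says that the real line is not a union of fewer than $\cc$ meager sets. We use two standard consequences (see \cite{Bl}). First, in a nonempty compact metric space, fewer than $\cc$ dense open sets have a common point. Second, no family of size less than $\cc$ is cofinal in $\om^\om$.

\section{Definitions and Lemmas for Averaging Ultrafilters}

Let $S$ be a countable set. A family $\HH\sse\Pw(S)$ is \emph{hereditary} if it is nonempty and closed under taking subsets. For a Borel probability measure $\nu$ on $\Pw(S)$ and $k\in S$, let
\[
p_\nu(k)=\nu\{A:k\in A\}.
\]

\begin{defn}
A \emph{random family} on $S$ consists of a compact metric space $\Omega$, a Borel probability measure $\lambda$ on $\Omega$, and a closed set $R\sse\Omega\times\Pw(S)$ all of whose sections $R_x=\{A:(x,A)\in R\}$ are hereditary. A \emph{selection} from $R$ is a Borel probability measure $\mu$ on $R$ whose projection to $\Omega$ is $\lambda$. For a selection $\mu$, let
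\[
p_\mu(k)=\mu\{(x,A):k\in A\}.
\]
\end{defn}

One may think of $x$ as a random coloring and of $R_x$ as the family of its homogeneous sets. A selection is then a randomized way of choosing a homogeneous set.

\begin{defn}\label{defn.avg}
An ultrafilter $\U$ on $S$ is \emph{averaging} if the following hold.
\begin{enumerate}
\item[\bf A.1] If $\HH\sse\Pw(S)$ is closed and hereditary, and $\nu$ is a Borel probability measure with $\nu(\HH)=1$ and $\lim_\U p_\nu>0$, then $\HH\cap\U\ne\emptyset$.
\item[\bf A.2] If $R$ is a random family on $S$ and $R_x\cap\U\ne\emptyset$ for every $x\in\Omega$, then there is a selection $\mu$ from $R$ with $\lim_\U p_\mu>0$.
\end{enumerate}
\end{defn}

Condition {\bf A.1} is a form of Fatou's lemma for $\U$. Conditions of this kind are familiar as property M, the measure-centering property and the Fubini property \cite{Bd,Fr,HM}. The new condition is {\bf A.2}.

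\begin{example}
Let $x$ be a random $2$-coloring of $[\om]^2$ and let $R_x$ consist of its homogeneous sets. Among any $n$ given points, the largest homogeneous set has expected size $O(\log n)$. So $p_\mu(k)\to0$ for every selection $\mu$. Thus no Ramsey ultrafilter satisfies {\bf A.2}.
\end{example}

\begin{lem}\label{lem.image}
If $\U$ is an averaging ultrafilter on $S$, $f:S\to T$, and $f(\U)$ is nonprincipal, then $f(\U)$ is averaging.
\end{lem}

\begin{proof}
For a closed hereditary $\HH\sse\Pw(T)$, let
\[
f^*\HH=\{A\sse S:f[A]\in\HH\}=\{A\sse S:\exists B\in\HH\ (A\sse f^{-1}(B))\}.
\]
This family is hereditary. It is closed because it is the projection of a compact set. It meets $\U$ if and only if $\HH$ meets $f(\U)$.

Let $\HH$ and $\nu$ satisfy the hypotheses of {\bf A.1} for $f(\U)$. The image $\nu'$ of $\nu$ under $B\mapsto f^{-1}(B)$ concentrates on $f^*\HH$, and $p_{\nu'}=p_\nu\circ f$. So $f^*\HH$ meets $\U$, and $\HH$ meets $f(\U)$.

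Let $R$ satisfy the hypothesis of {\bf A.2} for $f(\U)$. The set $R'$ with sections $f^*R_x$ is closed, again as the projection of a compact set. So it has a selection $\mu'$ with $\lim_\U p_{\mu'}>0$. The image $\mu$ of $\mu'$ under the Borel map $(x,A)\mapsto(x,f[A])$ is a selection from $R$, and $p_\mu\circ f\ge p_{\mu'}$. Hence $\lim_{f(\U)}p_\mu>0$.
\end{proof}

The next lemma says that averaging ultrafilters are Hausdorff. This is a known consequence of conditions like {\bf A.1} (see \cite{Fr,HM}), and we include the proof.

\begin{lem}\label{lem.haus}
If $\U$ is averaging, $f,g:S\to T$, and $f(\U)=g(\U)$, then $f$ and $g$ agree on a member of $\U$.
\end{lem}

\begin{proof}
Let $\HH$ consist of all subsets of the sets $f^{-1}(X)\setminus g^{-1}(X)$, $X\sse T$. Then $\HH$ is closed, hereditary and disjoint from $\U$. Choose $X$ by tossing a fair coin for each point of $T$, and let $\nu$ be the distribution of $f^{-1}(X)\setminus g^{-1}(X)$. By {\bf A.1}, $\lim_\U p_\nu=0$. But $p_\nu(k)=1/4$ whenever $f(k)\ne g(k)$.
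\end{proof}

Let $\Delta(S)$ be the set of finitely supported probability measures on $S$. For a finitely supported function $u$ and any real function $t$ on $S$, write $\langle u,t\rangle=\sum_k u(k)t(k)$. Given a random family $R$ and $v\in\Delta(S)$, let
\begin{equation}
M_v(x)=\max\{v(A):A\in R_x\},\qquad m_R(v)=\int M_v\,d\lambda .
\end{equation}
Each set $\{x:M_v(x)\ge\eps\}$ is the projection of a compact set, and so is closed. The following lemma is our source of selections.

\begin{lem}\label{lem.minimax}
Let $\D\sse\Delta(S)$ be nonempty and convex, and suppose that $m_R(v)\ge c$ for all $v\in\D$. Then there is a selection $\mu$ from $R$ such that $\langle v,p_\mu\rangle\ge c$ for all $v\in\D$.
\end{lem}

\begin{proof}
Fix $v\in\D$ and list the subsets of its support. Let $A(x)$ be the first set on the list which lies in $R_x$ and has $v$-measure $M_v(x)$. There is one because $R_x$ is hereditary. The map $x\mapsto(x,A(x))$ is Borel, and it carries $\lambda$ to a selection $\mu$ with $\langle v,p_\mu\rangle=m_R(v)\ge c$.

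The selections form a weak$^*$ compact convex set. The function $\langle v,p_\mu\rangle$ is affine and continuous in each variable, where $\D$ carries the $\ell^1$ topology. By the minimax theorem \cite{Sion},
\[
\max_\mu\,\inf_{v\in\D}\,\langle v,p_\mu\rangle=\inf_{v\in\D}\,\max_\mu\,\langle v,p_\mu\rangle\ge c.\qedhere
\]
\end{proof}

\section{Construction of averaging p-points}

We begin with a forcing construction, which shows the idea in its simplest form. Let $\mathbb{P}$ be the set of all $w:\om\to[0,1]$ with $\sum_k w(k)=\infty$. A condition $w'$ is stronger than $w$ if $w'(k)\le w(k)$ for all but finitely many $k$. This ordering of divergent series was studied by Vojt\'a\v{s} \cite{Voj}, and it is a relative of Laflamme's forcing with $F_\sigma$ filters \cite{Laf}. Write $w(A)=\sum_{k\in A}w(k)$.

\begin{thm}\label{thm.forcing}
$\mathbb{P}$ is $\sigma$-closed. If $G\sse\mathbb{P}$ is generic, then
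\[
\U_G=\{A\sse\om:\exists w\in G\ (w(\om\setminus A)<\infty)\}
\]
is an averaging p-point.
\end{thm}

\begin{proof}
Given a decreasing sequence $(w_n)_{n<\om}$, choose disjoint finite sets $a_n$ such that $w_n(a_n)\ge1$ and $w_n\le w_0,\dots,w_{n-1}$ on $a_n$. Then $\sum_n w_n1_{a_n}$ is a lower bound. So $\mathbb{P}$ adds no reals, and every countable subset of $G$ has a lower bound in $G$.

For all $w$ and $A$, one of $w1_A$ and $w1_{\om\setminus A}$ is a condition. Hence $\U_G$ is a nonprincipal ultrafilter. If $A_n\in\U_G$ for $n<\om$, then a single $w\in G$ gives finite weight to every $\om\setminus A_n$. Remove a finite set from $\om\setminus A_n$ to make its weight less than $2^{-n}$. The complement of the union of the resulting sets is a pseudo-intersection of the $A_n$ in $\U_G$.

We verify {\bf A.1} and {\bf A.2} by density arguments. Fix $w\in\mathbb{P}$.

{\bf A.1.} Let $\nu(\HH)=1$. If $w\{k:p_\nu(k)\ge c\}<\infty$ for every $c>0$, then $w$ forces $\lim_{\U_G}p_\nu=0$. Otherwise there are $c>0$ and disjoint finite sets $a_n$ on which $p_\nu\ge c$, with $w(a_n)\ge1$. For each $n$, the set of $A$ with $w(A\cap a_n)\ge\frac c2w(a_n)$ has $\nu$-measure at least $c/2$. So some $A\in\HH$ lies in infinitely many of these sets. Then $w1_A$ is a condition, and it forces $A\in\U_G$.

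{\bf A.2.} Let $R$ be a random family. For $n\ge1$, the set $\D_n=\{v\in\Delta(\om):v\le2^{-n}w\}$ is nonempty and convex. Suppose first that for every $n$ there is a $v_n\in\D_n$ with $m_R(v_n)\le2^{-n}$. Then $w'=\sum_{n\ge1}v_n$ is a condition stronger than $w$, and there is an $x$ with $\sum_nM_{v_n}(x)<\infty$. Every member of $R_x$ has finite $w'$-weight, so $w'$ forces $R_x\cap\U_G=\emptyset$.

Otherwise there is an $n$ such that $m_R\ge2^{-n}$ on $\D_n$. Take $\mu$ from Lemma \ref{lem.minimax}. The set $\{k:p_\mu(k)<2^{-n}\}$ supports no member of $\D_n$, so its $w$-weight is at most $2^n$. Hence $w$ forces $\lim_{\U_G}p_\mu\ge2^{-n}$.
\end{proof}

We now turn to the construction from $\covM=\cc$. With a view to Theorem \ref{thm.nojoin}, we build two averaging p-points at once. For the rest of this section $S=\om\times\om$. The coordinate projections of $\om\times\om$ are denoted by $\pi_0$ and $\pi_1$.

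\begin{thm}\label{thm.exist}
Assume $\covM=\cc$. Let $\mathcal{G}$ be a filter on $\om$ which contains the cofinite sets and has a base of size less than $\cc$. Then there are averaging p-points $\W_0\ne\W_1$ on $\om\times\om$ and averaging p-points $\U\supseteq\mathcal{G}$ and $\V$ on $\om$ such that
\[
\pi_0(\W_0)=\pi_0(\W_1)=\U,\qquad\pi_1(\W_0)=\pi_1(\W_1)=\V .
\]
Moreover, $2^{\cc}$ different ultrafilters $\U$ arise in this way.
\end{thm}

The two ultrafilters will be approximated by pairs of measures which are close in the \emph{cut norm}
\[
\cut{u}=\sup\{|u(C\times D)|:C,D\sse\om\}.
\]
We need a version of the dense model theorem of Green, Tao and Ziegler. The proof below is that of Gowers \cite{Gow} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}.

\begin{lem}\label{lem.model}
For every $\eta>0$ there is a $\delta>0$ with the following property. If $v_0,v_1\in\Delta(S)$, $\cut{v_0-v_1}\le\delta$ and $0\le u_0\le v_0$, then there is a $u_1$ with $0\le u_1\le v_1$ and $\cut{u_0-u_1}\le\eta$.
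\end{lem}

\begin{proof}
Choose a polynomial $\sum_ja_jz^j$ within $\eta/4$ of $z^+=\max(z,0)$ on $[-1,1]$, and choose $\delta$ with $\delta\sum_j|a_j|\le\eta/2$. Work inside a finite square containing the supports of $v_0$ and $v_1$. Let $T$ be the convex hull of the functions $\pm1_{C\times D}$. Its members take values in $[-1,1]$, and it is closed under products. Hence $\langle v_0-v_1,t^+\rangle\le\eta/2+\delta\sum_j|a_j|\le\eta$ for every $t\in T$. By the minimax theorem,
\begin{align*}
\min_{0\le u_1\le v_1}\cut{u_0-u_1}&=\max_{t\in T}\,\min_{0\le u_1\le v_1}\langle u_0-u_1,t\rangle\\
&=\max_{t\in T}\big(\langle u_0,t\rangle-\langle v_1,t^+\rangle\big)
\le\max_{t\in T}\,\langle v_0-v_1,t^+\rangle\le\eta.\qedhere
\end{align*}
\end{proof}

\begin{defn}
A \emph{constraint} is a pair $(i,\HH)$ with $i<2$ and $\HH\sse\Pw(S)$. For a finite set $F$ of constraints and a rational $\eps>0$, let $\Gamma(F,\eps)$ be the set of all $(v_0,v_1)\in\Delta(S)^2$ such that
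\begin{enumerate}
\item $\cut{v_0-v_1}\le\eps$, and
\item $v_i(A)\le\eps$ whenever $(i,\HH)\in F$ and $A\in\HH$.
\end{enumerate}
Let $\K$ be a set of constraints. The \emph{cells} of $\K$ are the sets $\Gamma(F,\eps)$ with $F\sse\K$. We call $\K$ \emph{consistent} if all its cells are nonempty. A set $B\sse S$ is \emph{$i$-accepted} by $\K$ if $(i,\{S\setminus B\})\in\K$. It is \emph{$i$-large} for $\K$ if there is a $c>0$ such that every cell contains a pair with $v_i(B)\ge c$.
\end{defn}

The constraint $(i,\HH)$ is a promise that $\W_i$ will be disjoint from $\HH$. Note that cells are convex, and that the intersection of two cells contains a third. The union of a chain of consistent sets is consistent. If $|\K|<\cc$, then $\K$ has fewer than $\cc$ cells.

\begin{lem}\label{lem.large}
Let $\K$ be consistent, $i<2$ and $B\sse S$.
\begin{enumerate}
\item If $B$ is $i$-large, then $\K\cup\{(i,\{S\setminus B\})\}$ is consistent.
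\item One of $B$ and $S\setminus B$ is $i$-large.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By symmetry assume $i=0$, and let $c$ witness that $B$ is large. Fix a finite $F\sse\K$ and $\eps\le1$. Let $\eta=c\eps/2$, and take a rational $\delta\le\eta$ as in Lemma \ref{lem.model}. Choose $(v_0,v_1)\in\Gamma(F,\delta)$ with $v_0(B)\ge c$. Let $u_0=v_01_B$, and let $u_1\le v_1$ be given by Lemma \ref{lem.model}.

The total masses $r_j=u_j(S)$ satisfy $r_0\ge c$ and $|r_0-r_1|\le\eta$, so $r_1\ge c/2$. Put $v'_j=u_j/r_j$. Then $v'_j\le(2/c)v_j$ and $v_0'(S\setminus B)=0$. Also
\[
\cut{v'_0-v'_1}\le\frac{\cut{u_0-u_1}}{r_0}+\frac{|r_0-r_1|}{r_0}\le\frac{2\eta}{c}=\eps .
\]
Hence $(v_0',v_1')\in\Gamma(F\cup\{(0,\{S\setminus B\})\},\eps)$.

(2) Otherwise $v_i(B)<1/2$ throughout one cell and $v_i(S\setminus B)<1/2$ throughout another. These two cells would be disjoint.
\end{proof}

Thus, by adding one constraint, we can arrange that $B$ or its complement is $i$-accepted. We refer to this as \emph{deciding} $B$.

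\begin{proof}[Proof of Theorem \ref{thm.exist}]
Fix a base for $\mathcal{G}$ of size less than $\cc$ which includes the cofinite sets. Let $b_a$ denote the $a$-th binary digit of $b$, and let $P=\{(a,b):b_a=1\}$. Let $\K_\emptyset$ consist of the constraints which say the following.
\begin{itemize}
\item The set $S\setminus P$ is $0$-accepted, and $P$ is $1$-accepted.
\item For $G$ in the base and $n<\om$, the sets $G\times\om$ and $\om\times(\om\setminus n)$ are both $0$-accepted and $1$-accepted.
\end{itemize}

\begin{claim}
$\K_\emptyset$ is consistent.
\end{claim}

\begin{proof}
Let $G\in\mathcal{G}$ and $n,m\ge1$. Take $C\sse G$ of size $m$, and an interval $D$ of length $2^{\max C+1}$ above $n$. For $b$ chosen uniformly from $D$, the digits $b_a$, $a\in C$, are independent and uniform. Let $v_0$ and $v_1$ be the uniform measures on $(C\times D)\setminus P$ and $(C\times D)\cap P$, respectively. For $C'\sse C$ and $D'\sse D$, the Cauchy--Schwarz inequality gives
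\[
|(v_0-v_1)(C'\times D')|\le\frac{2}{m|D|}\sum_{b\in D}\Big|\sum_{a\in C'}(-1)^{b_a}\Big|\le\frac2{\sqrt m}.
\]
Every cell of $\K_\emptyset$ contains such a pair, for suitable $G$, $n$ and $m$.
\end{proof}

In the next four claims, $\K\supseteq\K_\emptyset$ is consistent, $|\K|<\cc$, and $i<2$. An \emph{extension} of $\K$ is a consistent set obtained from $\K$ by adding countably many constraints.

\begin{claim}\label{claim.p}
Let $A_0\supseteq A_1\supseteq\cdots$ be subsets of $S$. Some extension of $\K$ $i$-accepts either the complement of some $A_n$ or a pseudo-intersection of the $A_n$.
\end{claim}

\begin{proof}
This is Ketonen's argument \cite{Ket}. After deciding each $A_n$, we may assume that all of them are $i$-accepted. For each cell $\Gamma$ and each $n$, choose a pair in $\Gamma$ with $v_i(A_n)\ge1/2$. Choose $h_\Gamma(n)$ so that the support of this $v_i$ lies in $h_\Gamma(n)\times h_\Gamma(n)$. The functions $h_\Gamma$ are not cofinal in $\om^\om$. So there is an $h$ such that for every $\Gamma$ we have $h(n)>h_\Gamma(n)$ for some $n$. The set $\bigcup_n\big(A_n\cap(h(n)\times h(n))\big)$ is then an $i$-large pseudo-intersection of the $A_n$. Apply Lemma \ref{lem.large}.
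\end{proof}

\begin{claim}\label{claim.A1}
Let $\HH\sse\Pw(S)$ be closed, and let $\nu$ be a Borel probability measure with $\nu(\HH)=1$. Some extension of $\K$ $i$-accepts either a member of $\HH$ or all of the sets $\{k:p_\nu(k)<1/n\}$, $n\ge1$.
\end{claim}

\begin{proof}
After deciding these countably many sets, we may assume that $B=\{k:p_\nu(k)\ge c\}$ is $i$-accepted for some $c>0$. For each cell $\Gamma$, consider the open set
\[
O_\Gamma=\{A\sse S:v_i(A)\ge c/4\text{ for some }(v_0,v_1)\in\Gamma\}.
\]
Some pair in $\Gamma$ has $v_i(B)\ge1/2$. For this pair $\int v_i(A)\,d\nu(A)=\langle v_i,p_\nu\rangle\ge c/2$. Hence $\nu(O_\Gamma)\ge c/4$.

Let $\theta=\inf_\Gamma\nu(O_\Gamma)$, so that $\theta>0$. The sets $O_\Gamma$ are downward directed, so some decreasing sequence of them has an intersection $N$ of measure $\theta$. By directedness again, $\nu(N\cap O_\Gamma)\ge\theta$ for every $\Gamma$. That is, $\nu(N\setminus O_\Gamma)=0$.

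Choose a compact subset of $N\cap\HH$ of positive measure, and let $K$ be the support of the restriction of $\nu$ to it. Every nonempty relatively open subset of $K$ has positive measure, so each $O_\Gamma\cap K$ is dense and open in $K$. Since $\covM=\cc$, some $A\in K$ lies in every $O_\Gamma$. This $A$ is an $i$-large member of $\HH$, and Lemma \ref{lem.large} applies.
\end{proof}

\begin{claim}\label{claim.A2}
Let $R$ be a random family on $S$. Some extension of $\K$ either contains $(i,R_x)$ for some $x$, or $i$-accepts $\{k:p_\mu(k)\ge c\}$ for some selection $\mu$ and some $c>0$.
\end{claim}

\begin{proof}
There are two cases.

\emph{Case 1. For every cell $\Gamma$, $\inf\{m_R(v_i):(v_0,v_1)\in\Gamma\}=0$.} For finite $F\sse\K$ and rational $\eps>0$, the set
\[
\{x\in\Omega:M_{v_i}(x)<\eps\text{ for some }(v_0,v_1)\in\Gamma(F,\eps)\}
\]
is open. By Markov's inequality it has measure one, so its trace on the support of $\lambda$ is dense there. Since $\covM=\cc$, some $x$ lies in all these sets. Then $\K\cup\{(i,R_x)\}$ is consistent.

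\emph{Case 2. There are a cell $\Gamma$ and $c>0$ with $m_R(v_i)\ge2c$ throughout $\Gamma$.} The set $\{v_i:(v_0,v_1)\in\Gamma\}$ is convex. By Lemma \ref{lem.minimax} there is a selection $\mu$ with $\langle v_i,p_\mu\rangle\ge2c$ throughout $\Gamma$. So $B=\{k:p_\mu(k)\ge c\}$ satisfies $v_i(B)\ge c$ throughout $\Gamma$. Every cell meets $\Gamma$, so $B$ is $i$-large. Apply Lemma \ref{lem.large}.
\end{proof}

\begin{claim}\label{claim.split}
There is an $X\sse\om$ such that $X\times\om$ and $(\om\setminus X)\times\om$ are both $0$-large for $\K$.
\end{claim}

\begin{proof}
For every $n$, every cell $\Gamma$ contains a pair with $v_0(n\times\om)\le1/2$. So the set of $X$ such that $v_0(X\times\om)\ge1/2$ for some pair in $\Gamma$ is dense and open in $\Pw(\om)$. The same holds with $\om\setminus X$ in place of $X$. Take $X$ in all these sets.
\end{proof}

Call a \emph{task} an index $i<2$ together with one of the following: a subset of $S$, a decreasing sequence of subsets of $S$, a pair $(\HH,\nu)$, or a random family. We may take $\Omega$ to be a closed subset of the Hilbert cube, so there are $\cc$ tasks. List them in order type $\cc$.

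Define consistent sets $\K_\sigma$, $\sigma\in2^{\le\cc}$, by recursion, taking unions at limit lengths. Given $\K_\sigma$ with $\sigma$ of length $\alpha<\cc$, first extend it to deal with the $\alpha$-th task. This is done by deciding the given set or by applying Claim \ref{claim.p}, \ref{claim.A1} or \ref{claim.A2}. Then take $X$ from Claim \ref{claim.split}. Obtain $\K_{\sigma^\frown0}$ by $0$-accepting $X\times\om$, and $\K_{\sigma^\frown1}$ by $0$-accepting its complement. At length $\alpha<\cc$ the sets have size at most $|\K_\emptyset|+|\alpha|<\cc$, so the recursion can continue.

Fix $\sigma\in2^{\cc}$, and let $\W_i$ be the family of sets $i$-accepted by $\K_\sigma$. By consistency, $\W_i$ has the finite intersection property, and $\W_i\cap\HH=\emptyset$ whenever $(i,\HH)\in\K_\sigma$. Every set has been decided, so $\W_i$ is an ultrafilter. By the choice of $\K_\emptyset$, both its projections are nonprincipal, the first one extends $\mathcal{G}$, and $\W_0\ne\W_1$. Claims \ref{claim.p}, \ref{claim.A1} and \ref{claim.A2} show that $\W_i$ is a p-point satisfying {\bf A.1} and {\bf A.2}.

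Suppose that a rectangle $C\times D$ belonged to one of $\W_0,\W_1$ and not to the other. Then some cell with $\eps=1/4$ would require both $\cut{v_0-v_1}\le1/4$ and $|(v_0-v_1)(C\times D)|\ge1/2$, which is impossible. So $\W_0$ and $\W_1$ have the same projections $\U$ and $\V$. These are averaging p-points by Lemma \ref{lem.image}. Finally, different branches $\sigma$ give different ultrafilters $\U$.
\end{proof}

\section{A canonization theorem for Tukey reductions}

In this section we work in ZFC. Let $\lambda$ be the fair coin measure on $\Pw(\om)$. For finite $s\sse\om$, let $\chi_s(X)=(-1)^{|s\cap X|}$. These functions form an orthonormal basis of $L^2(\lambda)$. For a Borel function $g:\Pw(\om)\to[0,1]$, let $\hat g(s)=\int g\chi_s\,d\lambda$. Thus $\sum_s\hat g(s)^2\le1$.

Given $Y\sse\om$, the \emph{$Y$-test} is the following random triple $(X_1,X_2,X_3)$. Choose $X_1,X_2,Z$ independently according to $\lambda$, and let
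\[
X_3=\big((X_1\triangle X_2)\cap Y\big)\cup(Z\setminus Y).
\]
Each $X_j$ has distribution $\lambda$, and we always have
\begin{equation}\label{eq.empty}
X_1\cap X_2\cap X_3\cap Y=\emptyset .
\end{equation}
The next lemma is the computation of \cite{BCHKS}, relativized to $Y$.

\begin{lem}\label{lem.test}
For every Borel function $g:\Pw(\om)\to[0,1]$, the $Y$-test satisfies
\[
\mathbb{E}\big[g(X_1)g(X_2)g(X_3)\big]=\sum_{s\in[Y]^{<\om}}\hat g(s)^3 .
\]
\end{lem}

\begin{proof}
We have $\chi_u(X_3)=\chi_{u\cap Y}(X_1)\chi_{u\cap Y}(X_2)\chi_{u\setminus Y}(Z)$. So the expectation of $\chi_s(X_1)\chi_t(X_2)\chi_u(X_3)$ is $1$ if $s=t=u\sse Y$, and is $0$ otherwise. This proves the formula for $g_n=\sum_{s\sse n}\hat g(s)\chi_s$.

Now $g_n$ is the conditional expectation of $g$ given the first $n$ coordinates. So it takes values in $[0,1]$ and converges to $g$ in $L^1(\lambda)$. Since each $X_j$ has distribution $\lambda$, the left sides for $g_n$ and $g$ differ by at most $3\|g-g_n\|_1$. The right sides converge because $\sum_s|\hat g(s)|^3\le1$.
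\end{proof}

\begin{thm}[Canonization Theorem]\label{thm.canon}
Let $\U$ be an averaging ultrafilter on $S$, and let $\V$ be an ultrafilter on $\om$. Suppose that $R\sse\Pw(\om)\times\Pw(S)$ is closed, has hereditary sections, and satisfies
\begin{equation}\label{eq.R}
X\in\V\iff R_X\cap\U\ne\emptyset
\end{equation}
for all $X\sse\om$. Then $\V=f(\U)$ for some $f:S\to\om$.
\end{thm}

\begin{proof}
Regard $R$ as a random family over $(\Pw(\om),\lambda)$.

\begin{claim}\label{claim.sel}
There is a selection $\mu$ from $R$ with $\lim_\U p_\mu>0$.
\end{claim}

\begin{proof}
Let $R'$ be the random family with sections $R'_X=R_X\cup R_{\om\setminus X}$. Since $\V$ is an ultrafilter, every $R'_X$ meets $\U$. By {\bf A.2} there is a selection $\mu'$ from $R'$ with $\lim_\U p_{\mu'}>0$.

Let $\rho(X,A)=(X,A)$ if $A\in R_X$, and let $\rho(X,A)=(X,\emptyset)$ otherwise. Let $\mu_0$ be the image of $\mu'$ under $\rho$, and let $\mu_1$ be its image under $(X,A)\mapsto\rho(\om\setminus X,A)$. Complementation preserves $\lambda$, so both are selections from $R$. Since $p_{\mu_0}+p_{\mu_1}\ge p_{\mu'}$, one of them is as required.
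\end{proof}

Fix such a $\mu$, and fix $c>0$ with $B=\{k:p_\mu(k)\ge c\}\in\U$. Disintegrate $\mu$ over its first coordinate into a Borel family of probability measures $\mu_X$ on $\Pw(S)$. For $k\in S$, define
\[
g_k(X)=\mu_X\{A:k\in A\},\qquad
\Lambda_k=\{s\ne\emptyset:|\hat g_k(s)|\ge c^3/2\}.
\]
Then $\hat g_k(\emptyset)=p_\mu(k)$ and $|\Lambda_k|\le4/c^6$.

\begin{claim}\label{claim.decode}
For every $Y\in\V$, the set $\{k:\exists s\in\Lambda_k\ (s\sse Y)\}$ belongs to $\U$.
\end{claim}

\begin{proof}
Let $\HH$ be the family of all sets $A_1\cap A_2\cap A_3$, where $(X_j,A_j)\in R$ for $j=1,2,3$ and $X_1\cap X_2\cap X_3\cap Y=\emptyset$. It is hereditary. It is closed, being a continuous image of a compact set. It is also disjoint from $\U$. Indeed, if $A_1\cap A_2\cap A_3\in\U$, then each $X_j$ is in $\V$ by (\ref{eq.R}), and so $X_1\cap X_2\cap X_3\cap Y\ne\emptyset$.

Run the $Y$-test. Given its outcome, choose $A_1,A_2,A_3$ independently, with $A_j$ distributed according to $\mu_{X_j}$. Each pair $(X_j,A_j)$ has distribution $\mu$, so it lies in $R$ almost surely. Let $\nu$ be the distribution of $A_1\cap A_2\cap A_3$. By (\ref{eq.empty}), $\nu(\HH)=1$. So {\bf A.1} gives $\lim_\U p_\nu=0$. On the other hand, by Lemma \ref{lem.test},
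\[
p_\nu(k)=\mathbb{E}\big[g_k(X_1)g_k(X_2)g_k(X_3)\big]=p_\mu(k)^3+\sum_{\emptyset\ne s\sse Y}\hat g_k(s)^3 .
\]
If $k\in B$ and no member of $\Lambda_k$ is a subset of $Y$, it follows that
\[
p_\nu(k)\ge c^3-\frac{c^3}{2}\sum_s\hat g_k(s)^2\ge\frac{c^3}{2}.
\]
Hence the set of such $k$ is not in $\U$. Since $B\in\U$, the claim follows.
\end{proof}

The sets $\Lambda_k$ do not depend on $Y$, and their sizes are bounded. Choose finitely many functions $f_1,\dots,f_N:S\to\om$ such that
\[
\{\min s:s\in\Lambda_k\}\sse\{f_1(k),\dots,f_N(k)\}\quad\text{for all }k\in S.
\]
By Claim \ref{claim.decode}, $\bigcup_{l\le N}f_l^{-1}(Y)\in\U$ for every $Y\in\V$. Suppose that $\V\ne f_l(\U)$ for every $l$. Then there are $Y_l\in\V$ with $f_l^{-1}(Y_l)\notin\U$, and $Y=\bigcap_{l\le N}Y_l$ gives a contradiction.
\end{proof}

We can now prove part (1) of the Main Theorem.

\begin{thm}\label{thm.main}
Let $\U$ be an averaging p-point and let $\V\le_T\U$. Then $\V\le_{RK}\U$, and $\V$ is an averaging p-point. If $\V\equiv_T\U$, then $\V\cong\U$.
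\end{thm}

\begin{proof}
We may assume that both base sets are $\om$. Take $\varphi$ from Theorem \ref{thm.cont}, and let
\[
R=\{(X,A):\varphi(A)\sse X\text{ or }A=\emptyset\}.
\]
This set is closed because $\varphi$ is continuous, and its sections are hereditary because $\varphi$ is monotone. It satisfies (\ref{eq.R}) because the sets $\varphi(A)$, $A\in\U$, form a base for $\V$. By Theorem \ref{thm.canon}, $\V\le_{RK}\U$. So $\V$ is a p-point, and it is averaging by Lemma \ref{lem.image}.

If also $\U\le_T\V$, the same argument applied to $\V$ gives $\U\le_{RK}\V$. Hence $\V\cong\U$.
\end{proof}

An isomorphism class of ultrafilters on $\om$ has only $\cc$ members. So Theorems \ref{thm.exist} and \ref{thm.main} give the following answer to the problem of \cite{DT2}.

\begin{cor}
If $\covM=\cc$, then there is a downward closed set of $2^{\cc}$ Tukey types of ultrafilters, each of which is the isomorphism class of a p-point.
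\end{cor}

\section{The Tukey types below an averaging p-point}

Let $\U$ be an ultrafilter on $S$. Consider the functions from $S$ into countable sets which are not constant on any member of $\U$. Write $f\preceq_\U g$ if there is an $h$ such that $f$ and $h\circ g$ agree on a member of $\U$. In other words, on some member of $\U$ the partition into fibers of $g$ refines the partition into fibers of $f$. Let $\Pi(\U)$ be the partial order obtained from this quasi-order.

\begin{thm}\label{thm.structure}
Let $\U$ be an averaging p-point. The map $f\mapsto f(\U)$ induces an isomorphism from $\Pi(\U)$ onto the initial Tukey structure below $\U$.
\end{thm}

\begin{proof}
The map is onto by Theorem \ref{thm.main}. If $f\preceq_\U g$, then $f(\U)\le_{RK}g(\U)$. Conversely, suppose that $f(\U)\le_Tg(\U)$. Since $g(\U)$ is an averaging p-point, Theorem \ref{thm.main} gives an $h$ with $f(\U)=(h\circ g)(\U)$. By Lemma \ref{lem.haus}, $f\preceq_\U g$.
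\end{proof}

\begin{thm}\label{thm.dense}
Let $\U$ be an averaging p-point.
\begin{enumerate}
\item There is a nonprincipal ultrafilter $\V<_T\U$.
\item For every $\V<_T\U$, the Tukey types strictly between $\V$ and $\U$ contain a copy of $(\Pw(\om),\sse)$, and a copy of every partial order of size at most $\aleph_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that the base set is $\om$. By Theorem \ref{thm.main}, $\U\cdot\U\not\le_T\U$. So by Theorem \ref{thm.idem}, $\om^\om\not\le_T\U$ and $\U$ is not Ramsey. Thus some function $f$ is neither constant nor one-to-one on any member of $\U$. By Theorem \ref{thm.structure}, $f(\U)<_T\U$. This proves (1).

For (2), write $\V=f(\U)$ with $f:\om\to\om$. Since $\U$ is a p-point, we may take $f$ to be finite-to-one. Let $I_j=f^{-1}(\{j\})$.

\begin{claim}\label{claim.L}
There is a function $L:\om\to\om$ tending to infinity such that every $A\in\U$ satisfies $|A\cap I_j|>L(j)$ for infinitely many $j$.
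\end{claim}

\begin{proof}
For $A\in\U$, the sizes $|A\cap I_j|$ are unbounded. Otherwise $A$ would be a finite union of sets on which $f$ is one-to-one, and we would have $\V\cong\U$. So we may define $d_A(n)=\min\{j:|A\cap I_j|>n\}$. The map $A\mapsto d_A$ is monotone from $(\U,\supseteq)$ to $\om^\om$, so its range is not cofinal. Choose a strictly increasing $g$ such that for each $A\in\U$ there is an $n$ with $d_A(n)<g(n)$.

Let $L(j)=\min\{n:j<g(n)\}$. If $j=d_A(n)<g(n)$, then $|A\cap I_j|>n\ge L(j)$. This gives one suitable $j$ for each $A\in\U$. Removing finitely many of the sets $I_j$ from $A$, we obtain arbitrarily large ones.
\end{proof}

Let $q(j)$ be the largest $q\ge1$ with $q^{q+2}\le L(j)+1$. Then $q(j)\to\infty$. Let $Q_j$ be the set of functions from $q(j)$ to $q(j)$. Give $\Omega=\prod_{k<\om}Q_{f(k)}$ the product of the uniform measures, and define a random family by
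\[
R=\big\{(x,A):\forall j\ \ |\{x(k):k\in A\cap I_j\}|\le|Q_j|/q(j)\big\}.
\]

\begin{claim}\label{claim.x}
There is an $x\in\Omega$ with $R_x\cap\U=\emptyset$.
\end{claim}

\begin{proof}
Suppose not. By {\bf A.2} there are a selection $\mu$, a set $B\in\U$ and $c>0$ such that $p_\mu\ge c$ on $B$. Take any $j$ for which $b=|B\cap I_j|$ exceeds $L(j)$. Then $b\ge|Q_j|q(j)^2$.

For $z\in Q_j$, let $N_z(x)$ be the number of $k\in B\cap I_j$ with $x(k)=z$. This random variable has mean $b/|Q_j|$ and variance at most $b/|Q_j|$. For $(x,A)\in R$,
\[
|A\cap B\cap I_j|\le\frac{b}{q(j)}+\sum_{z\in Q_j}\Big|N_z(x)-\frac{b}{|Q_j|}\Big| .
\]
Integrating with respect to $\mu$, we get
\[
cb\le\frac b{q(j)}+\sqrt{b|Q_j|}\le\frac{2b}{q(j)}.
\]
By Claim \ref{claim.L} this holds for infinitely many $j$, contradicting $q(j)\to\infty$.
\end{proof}

Fix such an $x$. For $T\in\prod_j\Pw(q(j))$, define
\[
h_T(k)=\big(f(k),\ x(k)\restriction T(f(k))\big).
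\]
Then $\V\le_Th_T(\U)\le_T\U$. We show that
\begin{equation}\label{eq.emb}
h_T\preceq_\U h_{T'}\iff\{j:T(j)\sse T'(j)\}\in\V .
\end{equation}
The implication from right to left is clear. Suppose that the left side holds and the right side fails. Then there is an $A\in\U$ on which $h_T$ is a function of $h_{T'}$, and such that $T(j)\not\sse T'(j)$ whenever $A\cap I_j\ne\emptyset$. For such $j$, pick $l\in T(j)\setminus T'(j)$. Within the set $\{x(k):k\in A\cap I_j\}$, the $l$-th coordinate is determined by the others. So this set has at most $|Q_j|/q(j)$ elements. Thus $A\in R_x$, contrary to the choice of $x$.

By (\ref{eq.emb}) and Theorem \ref{thm.structure}, the ultraproduct $\mathbb{B}=\prod_j(\Pw(q(j)),\sse)/\V$ embeds into the Tukey types between $\V$ and $\U$. All elements of $\mathbb{B}$ other than the least and the greatest are sent strictly between them. The map $Z\mapsto(Z\cap q(j))_{j<\om}$ embeds $\Pw(\om)$ into $\mathbb{B}$. The sets $Z$ with $0\in Z$ and $1\notin Z$ give a copy of $\Pw(\om)$ which avoids the two extreme elements.

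Finally, let $P$ be a partial order of size at most $\aleph_1$, and adjoin to it a new least and a new greatest element. Every finite partial order embeds into $\mathbb{B}$. So by compactness, $P$ embeds into a model of the theory of $\mathbb{B}$ of size at most $\aleph_1$. This model embeds into $\mathbb{B}$, because $\mathbb{B}$ is $\aleph_1$-saturated.
\end{proof}

\begin{rem}
Theorem \ref{thm.dense} applies to every ultrafilter below $\U$, since these are all averaging p-points. So the initial Tukey structure below $\U$ has no minimal element and no covering pair. Under CH, each of its nontrivial intervals contains every partial order of size $\cc$, including $\Pw(\om)/\mathrm{fin}$. By Theorem \ref{thm.main}, these are embeddings into the Rudin--Keisler order as well.
\end{rem}

The least upper bound of $\U$ and $\V$ among all directed sets is the product $\U\times\V$. For rapid p-points this is the Tukey type of an ultrafilter, namely their Fubini product \cite{DT0}. Our last result shows that in general there need be no least upper bound among ultrafilters.

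\begin{thm}\label{thm.nojoin}
Assume $\covM=\cc$. Then there are p-points $\U$ and $\V$ which have two Tukey inequivalent minimal upper bounds among the Tukey types of ultrafilters. Hence these Tukey types form neither an upper nor a lower semilattice, whether or not the principal type is included.
\end{thm}

\begin{proof}
Let $\U,\V,\W_0,\W_1$ be as in Theorem \ref{thm.exist}. Each $\W_i$ is an upper bound of $\U$ and $\V$. Suppose that $\U,\V\le_T\Z\le_T\W_i$. By Theorem \ref{thm.structure}, $\Z\equiv_Th(\W_i)$ for some $h$ with $\pi_0,\pi_1\preceq_{\W_i}h$. Then $h$ is one-to-one on a member of $\W_i$, so $\Z\equiv_T\W_i$. Thus both upper bounds are minimal.

Suppose that $\W_1\le_T\W_0$. By Theorem \ref{thm.main}, $\W_1=h(\W_0)$ for some $h:\om\times\om\to\om\times\om$. For $j<2$ we have $(\pi_j\circ h)(\W_0)=\pi_j(\W_1)=\pi_j(\W_0)$. By Lemma \ref{lem.haus}, $h$ is the identity on a member of $\W_0$. Hence $\W_1=\W_0$, a contradiction.

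A least upper bound of $\U$ and $\V$, or a greatest lower bound of $\W_0$ and $\W_1$, would lie above $\U,\V$ and below $\W_0,\W_1$. By minimality it would be Tukey equivalent to both $\W_0$ and $\W_1$. So neither exists.
\end{proof}

We close with two problems which the methods above do not decide.

\begin{question}
Can a Tukey type consist of exactly $n$ isomorphism classes, where $2\le n\le\om$?
\end{question}

\begin{question}
Is it consistent that p-points exist, and that every ultrafilter Tukey reducible to a p-point is Rudin--Keisler reducible to it?
\end{question}

\end{document}
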